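\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\prob}{\mathcal{P}}
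\newcommand{\law}{\mathcal{L}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\supp}{\operatorname{supp}}

\title[Representing group actions as filtrations]{Representing group actions as filtrations:\\ stochastic bases are not classifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G07, 60G44, 03E15, 37A35}

\begin{document}

\begin{abstract}
Up to Hoover--Keisler equivalence, stochastic processes are classified by their adapted distributions, which form a Polish space. We show that the underlying filtered probability spaces admit no such classification, even if one only considers Brownian motion with a small bounded drift.

The reason is a representation theorem. To every measure preserving action of a countable amenable group we assign, in a Borel way, a law equivalent to Wiener measure whose filtration remembers the action. Two of these filtrations are isomorphic if and only if the actions are conjugate. One can be immersed in the other if and only if the first action is a factor of the second.

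It follows that isomorphism of filtrations is complete analytic, hence not Borel, and that countable structures cannot serve as complete invariants. Immersibility is a complete analytic quasi-order. The same conclusions hold for Vershik's dyadic filtrations in discrete time.
\end{abstract}

\maketitle

\noindent{\small\it keywords: isomorphism of filtrations, immersion, adapted distribution, equivalent change of measure, Borel reducibility}

\section{Introduction}

\subsection{Outline}

This article asks whether filtered probability spaces can be classified. For stochastic processes the corresponding question has a satisfactory answer. The adapted distribution of Hoover--Keisler \cite{HoKe84} records the law of a process together with what the filtration knows about it. Beiglb\"ock, Pammer, Schrott and Zhang \cite{BPSZ} proved that adapted distributions form a Polish space $\FP$ and that each of them has a canonical representative on a standard Borel space.

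It is natural to forget the process and to ask the same of the filtration alone. One would like to have complete invariants, canonical representatives, or at least a criterion for isomorphism. This problem goes back to Vershik's work around 1970, see \cite{Ve94,Ve17}. It entered stochastic analysis when Dubins, Feldman, Smorodinsky and Tsirelson \cite{DFST} found a measure equivalent to Wiener measure whose filtration is not generated by any Brownian motion.

We answer the problem in the negative. Equivalent changes of measure already produce filtrations which encode arbitrary measure preserving transformations and arbitrary countable graphs. As a consequence there is no Borel criterion for isomorphism. For the companion problem of immersing one filtration in another we determine the exact complexity: it is the largest possible.

\subsection{Isomorphism and immersion}

A \emph{stochastic basis} is a tuple $\bF=(\Omega,\P,(\F_t)_{t\in[0,1]})$, where $\Omega$ is standard Borel, the filtration satisfies the usual conditions and $\F_1$ is the completed Borel $\sigma$-algebra.

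\begin{definition}\label{def:imm}
An \emph{immersion} of $\bF'$ in $\bF$ is a Borel map $\Phi:\Omega\to\Omega'$ with $\Phi_\#\P=\P'$ such that for all $t$ and all bounded random variables $Z$ on $\Omega'$
\[
\E[Z\circ\Phi\,|\,\F_t]=\E'[Z\,|\,\F'_t]\circ\Phi .
\]
If one exists, we write $\bF'\preceq\bF$. If there is an a.s.\ invertible one, the bases are \emph{isomorphic} and we write $\bF'\cong\bF$.
\end{definition}

Thus an immersion turns $\bF'$-martingales into $\bF$-martingales, and an isomorphism matches $\F'_t$ with $\F_t$ for every $t$.

Let $C=C([0,1];\R)$. For $P\in\prob(C)$ we denote by $\bF^P$ the space $(C,P)$ with the augmented natural filtration of the coordinate process $X$. We regard $\cong$ and $\preceq$ as relations on $\prob(C)$. For $\epsilon>0$, let $\D_\epsilon$ be the set of all $P$ under which
\[
X_t=B_t+\int_0^t b_s\,ds,\qquad |b|\le\epsilon,
\]
where $B$ is an $\bF^P$-Brownian motion and $b$ is predictable. By Girsanov's theorem, every $P\in\D_\epsilon$ is equivalent to Wiener measure.

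\subsection{Group actions as filtrations}

Let $\Gamma$ be a countable group. It acts on $S:=\{0,1\}^{\N\times\Gamma}$ by shifting the second index. We write $\Inv(\Gamma)$ for the compact set of invariant probabilities on $S$. Every probability preserving action of $\Gamma$ on a standard Borel space is conjugate to $(S,\mu)$ for some $\mu\in\Inv(\Gamma)$. We call $\nu$ a \emph{factor} of $\mu$ if $\nu=\psi_\#\mu$ for a $\mu$-a.s.\ equivariant Borel map $\psi:S\to S$. If $\psi$ can be chosen a.s.\ invertible, then $\mu$ and $\nu$ are \emph{conjugate}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a countable amenable group and $\epsilon>0$. There is a Borel map $\Inv(\Gamma)\to\prob(C):\mu\mapsto P_\mu$ with values in $\D_\epsilon$ such that for all $\mu,\nu\in\Inv(\Gamma)$
\begin{enumerate}[label=(\alph*)]
\item $\bF^{P_\nu}\cong\bF^{P_\mu}$ if and only if $\nu$ is conjugate to $\mu$;
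\item $\bF^{P_\nu}\preceq\bF^{P_\mu}$ if and only if $\nu$ is a factor of $\mu$.
\end{enumerate}
\end{theorem}

No relation between the group and an isomorphism of filtrations is assumed here. The point is that the action can be recovered from the bare family of $\sigma$-algebras.

Recall that a \emph{Borel reduction} from a relation $E$ to a relation $F$ is a Borel map $f$ with $x\,E\,y\iff f(x)\,F\,f(y)$. Applying Theorem~\ref{thm:main} to $\Z$ and to a suitable locally finite group, we obtain:

\begin{theorem}\label{thm:complexity}
The relations $\cong$ and $\preceq$ are analytic subsets of $\prob(C)^2$. For every $\epsilon>0$ there are Borel reductions with values in $\D_\epsilon$
\begin{enumerate}[label=(\alph*)]
\item from isomorphism of countable graphs to $\cong$;
\item from conjugacy of ergodic transformations to $\cong$;
\item from every analytic quasi-order to $\preceq$.
\end{enumerate}
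In particular, $\cong$ is a complete analytic set. On $\D_\epsilon$ it is neither Borel nor classifiable by countable structures.
\end{theorem}

Thus canonical representatives of stochastic bases cannot be chosen in a Borel way. Nor can one assign in a Borel way a real number, a probability measure or a countable group as a complete invariant. Part (c) identifies the complexity of $\preceq$ exactly. We do not determine the exact position of $\cong$ among the analytic equivalence relations.

\subsection{The processes carried by a stochastic basis}

Write $\FP(\bF)\subseteq\FP$ for the set of adapted distributions of the real-valued adapted c\`adl\`ag processes on $\bF$. This set describes everything that can be modelled on $\bF$. The set of \emph{all} adapted distributions is closed in a space of probability measures \cite{BPSZ}. For a fixed basis the situation is very different.

\begin{theorem}\label{thm:FP}
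Let $\epsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item The set of pairs in $\FP^2$ whose canonical representatives have isomorphic bases is complete analytic.
\item There is $P\in\D_\epsilon$ such that $\FP(\bF^P)$ is not a Borel subset of $\FP$.
\item There are $P,Q\in\D_\epsilon$ with $\FP(\bF^P)=\FP(\bF^Q)$ and $\bF^P\not\cong\bF^Q$.
\end{enumerate}
\end{theorem}

\subsection{Dyadic filtrations}

A filtration $(\F_j)_{j\le0}$ in discrete time is \emph{dyadic} if each $\F_j$ is generated by $\F_{j-1}$ and a fair coin independent of $\F_{j-1}$. This is the setting of Vershik's classification problem. We parametrize discrete filtrations as the completed natural filtrations of laws on $[0,1]^{-\N_0}$.

\begin{theorem}\label{thm:dyadic}
Theorems~\ref{thm:main} and~\ref{thm:complexity} remain true if $\prob(C)$ is replaced by $\prob([0,1]^{-\N_0})$ and $\D_\epsilon$ by the set of laws whose filtration is dyadic and has trivial tail $\bigcap_j\F_j$.
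\end{theorem}

\subsection{Related literature}

Vershik showed that dyadic filtrations with trivial tail need not be of product type and characterized those which are. Entropy invariants due to Vershik and Stepin distinguish a continuum of isomorphism classes. We refer to \cite{Ve94,Ve17,EmSc01} for these results. In continuous time, non-Brownian filtrations and invariants for them were found in \cite{DFST,Ts97,BEKSY}; see also \cite{Em02,Em05}. The adapted distribution refines the synonymity of Aldous \cite{Al81}, and its metric theory is developed in \cite{BBPSZ}.

The closest precursor of Theorem~\ref{thm:main} known to us is due to Heicklen, Hoffman and Rudolph \cite{HHR}. They prove that the filtration of a random walk in random scenery determines the entropy of the scenery. Our filtrations also contain a random walk on the orbits of an action, but they determine the action itself.

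In ergodic theory, conjugacy is not classifiable by countable structures by Hjorth \cite{Hj01} and Foreman--Weiss \cite{FoWe04}, and it is complete analytic by Foreman--Rudolph--Weiss \cite{FRW}. To our knowledge, no such results were available for filtrations.

Our proofs borrow several devices. Drifts which are small in the sense of Girsanov but obstruct non-anticipative couplings come from \cite{DFST}. Polynomials over finite fields were used for a similar purpose in an example of Tsirelson, presented in \cite{CeLe14}. Comparing a filtration with a slightly resampled copy is the idea behind cosiness \cite{Ts97,EmSc01}. The choice of the random walk follows Kaimanovich--Vershik \cite{KaVe83}, and the coding of graphs is in the spirit of Rudolph's minimal self-joinings \cite{Ru79}. The new ingredient is to store the steps of the walk in the \emph{times} at which information arrives, in such a way that every immersion has to preserve all but finitely many of them.

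\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and states the results that we use from descriptive set theory.

In Section~\ref{sec:rigid} we construct the filtrations and prove their rigidity. In Section~\ref{sec:recover} we recover the group action from the filtration. Both sections apply to continuous and to discrete time.

Section~\ref{sec:drift} shows that the filtrations are generated by Brownian motions with drift. Section~\ref{sec:graphs} codes graphs by group actions.

Section~\ref{sec:proofs} contains the proofs of the theorems above. Routine measurability arguments are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Spaces of probability measures carry the weak topology. For signed measures on a countable set, $\|\cdot\|$ is the $\ell^1$-norm. The neutral element of a group is $e$, and $\theta\lambda$ is the left translate of a measure $\lambda$ by $\theta$. Identities between random variables and between $\sigma$-algebras hold up to null sets.

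Graphs have vertex set $\N$ and are identified with symmetric irreflexive subsets of $\N^2$. We write $G\le H$ if there is an injective map $\N\to\N$ which sends edges of $G$ to edges of $H$.

\subsection{Descriptive set theory}

See \cite{Ke95} for background. An equivalence relation is \emph{classifiable by countable structures} if it has a Borel reduction to isomorphism of countable structures in a countable language. We use three known results.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Isomorphism of graphs is a complete analytic set of pairs \cite{FrSt89}.
\item\label{R2} Conjugacy of ergodic invertible transformations of $([0,1],\mathrm{Leb})$ is not classifiable by countable structures \cite{Hj01,FoWe04}.
\item\label{R3} Every analytic quasi-order on a standard Borel space has a Borel reduction to embeddability of connected acyclic graphs \cite[Theorem~3.1]{LoRo05}. For such graphs embeddability coincides with $\le$.
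\end{enumerate}

The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:analytic}
Let $\Omega$ be standard Borel and let $(\A_t)_{t\in[0,1]}$ be a filtration of countably generated $\sigma$-algebras, with $\A_1$ the Borel $\sigma$-algebra. Associate with $P\in\prob(\Omega)$ the basis given by the usual augmentation. Then $\cong$ and $\preceq$ are analytic subsets of $\prob(\Omega)^2$. The same holds for the time set $-\N_0$.
\end{lemma}

For $P\in\prob(C)$ let $\bX^P\in\FP$ be the class of the coordinate process on $\bF^P$.

\begin{lemma}\label{lem:FP}
\begin{enumerate}[label=(\alph*)]
\item The map $P\mapsto\bX^P$ is Borel. The basis of the canonical representative of $\bX^P$ is isomorphic to $\bF^P$.
\item If $\bF'\preceq\bF$, then $\FP(\bF')\subseteq\FP(\bF)$.
\item $\bX^P\in\FP(\bF)$ if and only if $\bF^P\preceq\bF$.
\end{enumerate}
\end{lemma}

\section{A rigid family of filtrations}\label{sec:rigid}

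The construction has three layers. A word $R_n$ is renewed again and again, in such a way that two different words are unlikely to merge. A label $A_n$ decides \emph{when} the renewal takes place. Finally, the labels drive a random walk $Y_n$ on the orbits of a group action.

\subsection{Definitions and main results}\label{sec:def}

Fix $n_0\in\N_0$. For $n\in\N$ put
\[
L_n:=8n,\qquad M_n:=2^{5n},\qquad J_n:=L_n(1+M_n),\qquad \delta_n:=2^{-4n}\mathbf 1_{\{n>n_0\}},
\]
and identify $\{0,1\}^{L_n}$ with the field $K_n$ with $2^{L_n}$ elements. We read a word $r\in\{0,1\}^{J_{n+1}}$ as the polynomial $r(u)=\sum_i r_iu^{i-1}$ over $K_n$. Note that the numbers
\[
\rho_n:=J_{n+1}2^{-L_n}+(1-\delta_n)^{M_n}
\]
are summable, because $\rho_n\le16(n+1)2^{5-3n}+\exp(-2^n)$ for $n>n_0$.

\medskip\noindent\textbf{Time and noise.}
Time is a sequence of \emph{steps} which has a last element but no first one. The steps are grouped into \emph{rounds} $n\in\N$, and round $n+1$ immediately \emph{precedes} round $n$. Round $n$ begins with a \emph{selection window} of $m_n$ steps. It continues with windows number $1,\dots,2^n$, of $J_n$ steps each. We fix maps
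\[
\ell_n:\{0,1\}^{m_n}\to\{1,\dots,2^n\}
\]
which send the uniform law to the uniform law. A specific choice of $m_n$ and $\ell_n$ is only needed in Section~\ref{sec:drift}.

Each step $s$ of round $n$ comes with a \emph{noise law} on a standard Borel space. It also comes with two $\{0,1\}$-valued functions $\eta^0,\eta^1$ of the noise, such that $\eta^c=1$ has probability $\frac12+c\delta_n$. We call $\eta^0$ the \emph{fair bit}. In selection windows only the fair bit is needed.

For a filtration $(\cH_s)$ indexed by the steps, $\cH_{s-}$ refers to the preceding step and $\cH_{(n)}$ to the moment just before round $n$. The terminal $\sigma$-algebra is $\cH_{(0)}$.

\begin{definition}\label{def:run}
A \emph{run} in $(\cH_s)$ consists of random variables $\xi_s$ and $\cH_{(n)}$-measurable words $R_n\in\{0,1\}^{J_{n+1}}$, $n\in\N_0$, with the following properties.
\begin{enumerate}[label=(\roman*)]
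\item $\xi_s$ is $\cH_s$-measurable, is independent of $\cH_{s-}$, and has the noise law of step $s$.
\item Let the \emph{label} $A_n$ be the image under $\ell_n$ of the fair bits in the selection window of round $n$. Then $R_{n-1}$ is the word of $J_n$ bits obtained in window $A_n$ as follows. First read $L_n$ fair bits. They form an element $u\in K_n$. Write $R_n(u)=(c_1,\dots,c_{L_n})$. Then read $\eta^{c_1}$ during $M_n$ steps, $\eta^{c_2}$ during the next $M_n$ steps, and so on.
\end{enumerate}
We call window $A_n$ \emph{active} and the other $2^n-1$ numbered windows \emph{idle}.
\end{definition}

Given $\cH_{(n)}$ and $A_n$, the word $R_{n-1}$ has a law $Q_n(R_n,\cdot)$ which does not depend on $A_n$. Its density with respect to the uniform law $U_n$ has second moment at most $(1+4\delta_n^2)^{L_nM_n}$, and $\delta_n^2L_nM_n\le8n2^{-3n}$. Hence
\begin{equation}\label{eq:mix}
\max_r\|Q_n(r,\cdot)-U_n\|\to0 .
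\end{equation}

By compactness there are laws $\kappa_n$ with $\kappa_{n-1}=\kappa_nQ_n$ for all $n$. Start the recursion at round $N$, with $R_N\sim\kappa_N$ and independent noise. These laws are consistent in $N$, so Kolmogorov's theorem yields a pair $(\xi,R)$ which is a run in the filtration $(\B_s)$ that it generates. We fix this run.

\medskip\noindent\textbf{The random walk.}
Let $\Gamma$ be a countable amenable group. Let $\mathfrak S$ be the group of finitary permutations of $\N$ and $\mathfrak S_N$ the subgroup permuting $\{1,\dots,N\}$. The amenable group $\Lambda:=\Gamma\times\mathfrak S$ acts on $\hat S:=S^{\N}$: the group $\Gamma$ acts diagonally and $\mathfrak S$ permutes the copies of $S$. Equivalently, $\hat S=\{0,1\}^I$ with $I=\N\times\Gamma\times\N$, the group $\Lambda$ acts on $I$, and $(\theta y)(i)=y(\theta^{-1}i)$. For $\mu\in\Inv(\Gamma)$ the measure $\hat\mu:=\mu^{\otimes\N}$ is $\Lambda$-invariant. For a map $\psi:S\to S$, let $\hat\psi$ be the map which applies $\psi$ to each copy.

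In Lemma~\ref{lem:choice} we choose maps $g_n:\{1,\dots,2^n\}\to\Lambda$, which do not depend on $\mu$. Put
\[
\theta_n:=g_n(A_n),\qquad \Pi_{k,n}:=\theta_{k+1}\cdots\theta_n .
\]
Let $Y_0\sim\hat\mu$ be independent of the run and set $Y_n:=\Pi_{0,n}^{-1}Y_0$. Then
\[
Y_{n-1}=\theta_nY_n ,
\]
and each $Y_n$ has law $\hat\mu$ and is independent of $\B_{(0)}$. We write $\P_\mu$ for the law of $(\xi,R,Y_0)$ and define
\[
\G_s:=\B_s\vee\sigma(Y_n)\qquad\text{for $s$ in round $n$.}
\]
This is a filtration, $\G_{(n)}=\B_{(n)}\vee\sigma(Y_n)$, and $(\xi,R)$ is a run in $(\G_s)$.

\begin{proposition}\label{prop:rigid}
Let $(\xi',R')$ be any run in $(\G_s)$, with labels $A'_n$. Then a.s.\ $A'_n=A_n$ for all large $n$.
\end{proposition}

\begin{theorem}\label{thm:recover}
Let $(\xi',R')$ be a run in $(\G_s)$ under $\P_\mu$ and let $\nu\in\Inv(\Gamma)$. Let $Y'_n$ be $\G_{(n)}$-measurable with law $\hat\nu$, and assume $Y'_{n-1}=g_n(A'_n)Y'_n$ for all $n$. Then there is a factor map $\psi$ from $\mu$ to $\nu$ such that a.s.\ $Y'_n=\hat\psi(Y_n)$ for all large $n$.
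\end{theorem}

Proposition~\ref{prop:rigid} is proved next, and Theorem~\ref{thm:recover} in Section~\ref{sec:recover}.

\subsection{Rigidity of the labels}

\begin{lemma}\label{lem:merge}
Let $(\xi',R')$ and $(\xi'',R'')$ be runs in the same filtration $(\cH_s)$. Then
\[
\P[R'_{n-1}=R''_{n-1}\,|\,\cH_{(n)}]\le\rho_n\qquad\text{on }\{R'_n\ne R''_n\}.
\]
\end{lemma}

\begin{proof}
Condition on the information at the end of the selection window. If the two labels differ, one word is complete before the other run enters its active window. That run then draws its first $L_n$ bits uniformly. So the words agree with probability at most $2^{-L_n}\le\rho_n$.

Suppose that the labels agree. For the words to agree, both runs have to draw the same $u\in K_n$. The polynomials $R'_n$ and $R''_n$ are distinct and of degree less than $J_{n+1}$. Since the draw of the first run is uniform, $R'_n(u)=R''_n(u)$ has probability at most $J_{n+1}2^{-L_n}$. Otherwise the two values differ in some digit, which is known once $u$ is drawn. At each of the $M_n$ steps belonging to this digit, the two runs read bits whose conditional means differ by $\delta_n$. These bits agree with conditional probability at most $1-\delta_n$. So all $M_n$ pairs agree with probability at most $(1-\delta_n)^{M_n}$.
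\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Choose $k$ with $\sum_{n>k}\rho_n\le\frac12$ and let $m\ge k$. We resample the idle windows before round $m$ and compare $R'$ with its resampled version.

\emph{Step 1: Resampling.} Adjoin a family $\xi^\circ=(\xi^\circ_s)$ of independent noise variables, independent of $\G_{(0)}$. Put $\cH_s:=\G_s\vee\sigma(\xi^\circ_{s'}:s'\le s)$. Let $\Sigma_m$ exchange $\xi_s$ and $\xi^\circ_s$ for all steps $s$ in those windows of the rounds $n>m$ which are idle for the run $(\xi,R)$. This involution leaves $A$, $R$ and $Y$ unchanged. It preserves the probability, because given the selection windows it exchanges independent variables with the same law. It preserves each $\cH_s$, because whether a step is idle is known before that step.

For a random variable $Z$ write $\tilde Z:=Z\circ\Sigma_m$. The pair $(\xi',R')$ is a run in $(\cH_s)$, and hence so is $(\tilde\xi',\tilde R')$. Put $D_n:=\{R'_n\ne\tilde R'_n\}$. The variable $R'_k$ can be approximated in probability by functions of $R$, $Y_0$ and the noise in finitely many rounds. Each such function is invariant under $\Sigma_m$ for large $m$. Therefore
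\begin{equation}\label{eq:Dk}
\P[D_k]\to0\qquad\text{as }m\to\infty .
\end{equation}

\emph{Step 2: A wrong label separates the two runs.} Let $n>m$, let $\cH_{[n]}$ be the $\sigma$-algebra at the end of the selection window of round $n$, and put $E_n:=\{A'_n\ne A_n\}\in\cH_{[n]}$. We claim that
\begin{equation}\label{eq:wrong}
\P[D_{n-1}^c\,|\,\cH_{[n]}]\le2^{-L_n}\qquad\text{on }E_n .
\end{equation}
Fix a window $j$ and let $E:=\{A'_n=j,\ A_n\ne j\}$. Let $\mathcal K\supseteq\cH_{[n]}$ be generated by $\G_{(n)}$, by $\xi^\circ$, and by the $\xi_s$ with $s$ in round $n$ but outside window $j$. Let $u'$ consist of the first $L_n$ fair bits of $\xi'$ in window $j$.

The variable $u'$ is uniform and independent of $\G$ at the start of window $j$. It is measurable with respect to $\G$ at the end of that window. The remaining generators of $\mathcal K$ are independent of the latter $\sigma$-algebra. Hence $u'$ is independent of $\mathcal K$.

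On $E$, window $j$ is idle, so $\Sigma_m$ replaces its noise by $\xi^\circ$. Since $R'_{n-1}$ is $\G_{(n-1)}$-measurable, the restriction of $\tilde R'_{n-1}$ to $E$ is $\mathcal K$-measurable. On $E$ the word $R'_{n-1}$ begins with $u'$. Thus $\P[D^c_{n-1}|\mathcal K]\le2^{-L_n}$ on $E$, which proves \eqref{eq:wrong}.

\emph{Step 3: Conclusion.} By \eqref{eq:wrong} and Lemma~\ref{lem:merge},
\[
\P[D_k\,|\,\cH_{[n]}]\ge1-\sum_{k<i\le n}\rho_i\ge\tfrac12\qquad\text{on }E_n,\quad n>m .
\]
For $m<n\le N$ the events $E_n\setminus\bigcup_{n<i\le N}E_i$ are disjoint and belong to $\cH_{[n]}$. Summing over $n$ and letting $N\to\infty$ gives $\P[\bigcup_{n>m}E_n]\le2\,\P[D_k]$. The claim follows from \eqref{eq:Dk}.
\end{proof}

\section{Recovering the action}\label{sec:recover}

\subsection{Choice of the random walk}

Let $\lambda_n$ be the law of $\theta_n$ and put $F_n:=\supp\lambda_1\cdots\supp\lambda_n$. For a finite set $I_n\subseteq I$ and $y\in\hat S$, let $p^y_n$ be the law of $(\theta_ny)|_{I_n}$. Let $\hat\mu_n$ be the marginal of $\hat\mu$ on $\{0,1\}^{I_n}$. Properties (c) and (d) below are only needed in Section~\ref{sec:drift}.

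\begin{lemma}\label{lem:choice}
There are maps $g_n$, finite sets $I_n\subseteq I$ and an infinite set $\cN\subseteq\N$ such that:
\begin{enumerate}[label=(\alph*)]
\item $e\in\supp\lambda_n$ for all $n$, and $\bigcup_n\supp\lambda_n=\Lambda$.
\item $\max_{\theta\in F_{n-1}}\|\theta\lambda_n-\lambda_n\|\to0$ along $\cN$.
\item $\theta^{-1}I_n\subseteq I_{n+1}$ for all $\theta\in\supp\lambda_n$. For each $i\in I$ we have $F_{n-1}^{-1}i\subseteq I_n$ for all large $n\in\cN$.
\item For every $\mu\in\Inv(\Gamma)$, $\int\|p^y_n-\hat\mu_n\|\,\hat\mu(dy)\to0$ along $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $I$ and $\Lambda$. We construct the $r$-th element $n$ of $\cN$ from the previous one $n'$, starting with $n'=0$, $F_0=\{e\}$ and $I_0=\emptyset$. Put
\[
I^*:=F_{n'}^{-1}\big(I_{n'}\cup\{\text{first $r$ elements of }I\}\big).
\]
This finite set involves only the first $d$ copies of $S$, for some $d$. Choose $N\ge d$ with $2^{|I^*|}d/\sqrt N\le1/r$.

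By amenability there is a finitely supported probability $\lambda$ with $\|\theta\lambda-\lambda\|<1/r$ for all $\theta\in F_{n'}\cup\mathfrak S_N$. After a small perturbation, its weights are dyadic and its support contains $e$ and the $r$-th element of $\Lambda$. Choose $n>n'$ such that $2^n\lambda$ is integer valued, and choose $g_n$ with $\lambda_n=\lambda$. Put $g_j\equiv e$ for $n'<j<n$ and $I_j:=I^*$ for $n'<j\le n$. Then (a)--(c) hold.

For (d), let $\pi$ be uniform in $\mathfrak S_N$. Two independent copies of $\pi^{-1}\{1,\dots,d\}$ are disjoint with probability at least $1-d^2/N$. Hence, for each pattern $w$, the function $y\mapsto\P[(\pi y)|_{I^*}=w]$ has mean $\hat\mu_n(w)$ and variance at most $d^2/N$ under $\hat\mu$. Summing over $w$ gives
\[
\int\big\|\law\big((\pi y)|_{I^*}\big)-\hat\mu_n\big\|\,\hat\mu(dy)\le1/r .
\]
Since $\hat\mu$ is invariant, the same bound holds with $\pi\theta_n$ in place of $\pi$, where $\pi$ and $\theta_n$ are independent. The law of $\pi\theta_n$ is within $1/r$ of $\lambda$. So the integral in (d) is at most $2/r$.
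\end{proof}

From now on these objects are fixed. By (a), $\Pi_{k,n}$ takes its values in $F_n$ for every $k$.

\subsection{A zero-one law}

\begin{lemma}\label{lem:01}
Let $k\in\N_0$. A random variable which is $\G_{(n)}\vee\sigma(\Pi_{k,n})$-measurable for every $n>k$ is a function of $Y_k$.
\end{lemma}

\begin{proof}
Put $\mathcal E_n:=\B_{(n)}\vee\sigma(\Pi_{k,n})$. As $Y_k=\Pi_{k,n}Y_n$, we have $\G_{(n)}\vee\sigma(\Pi_{k,n})=\mathcal E_n\vee\sigma(Y_k)$. Moreover, $Y_k$ is independent of $\B_{(0)}$ and $\G_{(0)}=\B_{(0)}\vee\sigma(Y_k)$. It therefore suffices to show that
\begin{equation}\label{eq:01}
\E[H\,|\,\mathcal E_n]\to\E[H]\quad\text{in $L^1$ along $\cN$,}\qquad H\in L^1(\B_{(0)}).
\end{equation}
Indeed, approximation by sums of products $Hf(Y_k)$ then gives $\E[Z|\mathcal E_n\vee\sigma(Y_k)]\to\E[Z|Y_k]$ for every integrable $Z$.

By density we may assume that $|H|\le1$, that $\E[H]=0$, and that $H$ is a function of $R_m$ and the noise in the rounds $m,\dots,1$. Let $n>\max(m,k)$. Then $(H,\Pi_{k,n-1})$ is a function of $R_{n-1}$ and the noise after round $n$. Given $\B_{(n)}$ and $A_n$, the word $R_{n-1}$ has law $Q_n(R_n,\cdot)$. This has two consequences. First, $\E[H|\B_{(n)}]\to0$ uniformly, by \eqref{eq:mix}. Second, $\theta_n$ is independent of $\B_{(n)}\vee\sigma(H,\Pi_{k,n-1})$.

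An $\mathcal E_n$-measurable variable bounded by $1$ can be written as $\phi(\Pi_{k,n-1}\theta_n)$, where each $\phi(\theta)$ is $\B_{(n)}$-measurable and bounded by $1$. Integrating out $\theta_n$, we find
\begin{align*}
\big|\E[H\phi(\Pi_{k,n-1}\theta_n)]\big|
&\le\Big|\E\Big[H\int\phi\,d\lambda_n\Big]\Big|+\max_{\theta\in F_{n-1}}\|\theta\lambda_n-\lambda_n\|\\
&\le\E\big|\E[H|\B_{(n)}]\big|+\max_{\theta\in F_{n-1}}\|\theta\lambda_n-\lambda_n\| .
\end{align*}
The bound does not depend on $\phi$ and tends to $0$ along $\cN$. This proves \eqref{eq:01}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
By Proposition~\ref{prop:rigid}, a.s.\ $Y'_{n-1}=\theta_nY'_n$ for all large $n$. Hence the sequence $(\Pi_{k,n}Y'_n)_{n>k}$ is eventually constant. Its limit $Y^*_k$ is $\G_{(k)}$-measurable and satisfies $Y^*_k=\Pi_{k,n}Y^*_n$ for $n>k$. Moreover, a.s.\ $Y^*_n=Y'_n$ for all large $n$. Lemma~\ref{lem:01} yields Borel maps $\phi_k$ with $Y^*_k=\phi_k(Y_k)$.

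Since $\theta_k$ is independent of $Y_k$, the identity $Y^*_{k-1}=\theta_kY^*_k$ means that
\[
\phi_{k-1}(\theta y)=\theta\phi_k(y)\qquad\text{for $\hat\mu$-a.e.\ $y$ and all }\theta\in\supp\lambda_k .
\]
Taking $\theta=e$, we see that all $\phi_k$ equal one map $\phi$. By Lemma~\ref{lem:choice}(a), $\phi$ is $\Lambda$-equivariant. As $\P[Y'_n=\phi(Y_n)]\to1$, it sends $\hat\mu$ to $\hat\nu$.

Write $y=(y^1,y^2,\dots)\in S^\N$. The first component of $\phi(y)$ is invariant under the finitary permutations which fix $1$. By Fubini's theorem and the Hewitt--Savage law it equals $\psi(y^1)$ for a Borel map $\psi$. Equivariance under $\mathfrak S$ gives $\phi=\hat\psi$. Hence $\psi$ is $\Gamma$-equivariant and $\psi_\#\mu=\nu$.
\end{proof}

\section{Brownian motion with drift}\label{sec:drift}

\subsection{Definitions and main results}

We now place the steps in continuous time. Round $n$ occupies $[2^{-n},2^{-n+1}]$. The first half of this interval is divided into the $m_n$ steps of the selection window. The second half is divided into $2^nJ_n$ steps of length $h_n:=2^{-2n-1}/J_n$.

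The noise of a step is a Brownian path on the corresponding interval, started at $0$. With $\Delta$ denoting its total increment, we put
\[
\eta^c:=\mathbf 1\{\Delta+c\beta_nh_n>0\},
\]
where $\beta_n\sqrt{h_n}$ is the $(\frac12+\delta_n)$-quantile of the standard normal law. This quantile is at most $3\delta_n$, so $\beta_n^2\le9\delta_n^2/h_n\le288\,n2^{-n}$. Moreover $\beta_n=0$ for $n\le n_0$. Given $\epsilon>0$, we choose $n_0$ such that $\beta_n\le\epsilon$ for all $n$.

The pieces $\xi_s$ combine to a Brownian motion $W$ on $[0,1]$. Let $\bF_\mu$ be the basis with probability $\P_\mu$ whose filtration $(\F_t)$ is the usual augmentation of
\[
\sigma(W_u:u\le t)\vee\sigma(R_n,Y_n:2^{-n}\le t).
\]
After time $2^{-n}$ this filtration is generated by $\G_{(n)}$ and an independent Brownian motion. Its completion is therefore right-continuous at positive times. In particular, $\F_t=\G_s$ if $t$ is the right endpoint of step $s$.

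\begin{proposition}\label{prop:generate}
For a suitable choice of $m_n$ and $\ell_n$, independent of $\mu$, the filtration of $\bF_\mu$ is generated by a process whose law $P_\mu$ belongs to $\D_\epsilon$. The map $\mu\mapsto P_\mu$ is Borel.
\end{proposition}

The drift will make the words $R_n$ visible. The difficulty is to make $Y_n$ visible as well, although it is independent of $W$. We achieve this by changing signs in the selection windows.

\subsection{Labels which can be permuted}

Call a map $\Theta:\{0,1\}^m\to\{0,1\}^m$ \emph{triangular} if $\Theta(x)_i=x_i+\chi_i(x_1,\dots,x_{i-1})$ mod $2$ for some functions $\chi_i$. Triangular maps are bijections.

\begin{lemma}\label{lem:permute}
One can choose $m_n$ and $\ell_n$ with the following property. For every permutation $\pi$ of $\{1,\dots,2^n\}$ there is a triangular map $\Theta_\pi$ such that $\ell_n\circ\Theta_\pi=\pi\circ\ell_n$ with probability at least $1-1/n$ under the uniform law.
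\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2,\dots$ run periodically through the $q:=(2^n)!$ permutations. For a bit string $x$ put $w_i:=\sigma_1^{x_1}\cdots\sigma_i^{x_i}$. Take $m_n:=pq+n$ and $\ell_n(x):=w_{pq}(v)$, where $v\in\{1,\dots,2^n\}$ is encoded by the last $n$ bits. Then $\ell_n$ is uniformly distributed.

Define $x'=\Theta_\pi(x)$ and the corresponding products $w'_i$ recursively. For $i\le pq$ flip the $i$-th bit if and only if $(\pi w_{i-1})^{-1}w'_{i-1}=\sigma_i\ne e$. Do not flip the last $n$ bits. Once $w'_i=\pi w_i$, this identity persists, and then $\ell_n(x')=\pi\ell_n(x)$.

Suppose that the identity fails at the beginning of a period. Let $i$ be the index in this period for which $\sigma_i$ equals the current value of $(\pi w)^{-1}w'$. With conditional probability at least $2^{-q}$, the bits of $x$ in this period are $0$ before $i$ and $x_i=1$. In that case neither product moves before $i$, and $x'_i=0$, so $w'_i=\pi w_i$. It remains to choose $p$ with $(1-2^{-q})^p\le1/n$.
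\end{proof}

\subsection{The generating process}

\begin{proof}[Proof of Proposition~\ref{prop:generate}]
\emph{Step 1: Matching labels with patterns.} By Lemma~\ref{lem:choice}(c), the restriction $(g_n(a)y)|_{I_n}$ depends only on $a$ and $w=y|_{I_{n+1}}$. Call it $f_w(a)$, and let $p^w$ be its law for uniform $a$. Thus
\begin{equation}\label{eq:pattern}
Y_{n-1}|_{I_n}=f_{w_n}(A_n),\qquad w_n:=Y_n|_{I_{n+1}} .
\end{equation}
Let $v_n$ be the first pattern, in a fixed enumeration, which minimizes $\|p^{w}-\hat\mu_n\|$. It is a Borel function of $\mu$. For any two patterns $v,w$ fix a permutation $\pi_{v,w}$ of the labels such that $f_v\circ\pi_{v,w}\ne f_w$ has probability $\frac12\|p^v-p^w\|$. It is obtained by matching as many labels with equal values as possible. Put $\pi_n:=\pi_{v_n,w_n}$, which is $\G_{(n)}$-measurable. By the choice of $v_n$,
\begin{equation}\label{eq:match}
\P\big[f_{v_n}(\pi_nA_n)\ne Y_{n-1}|_{I_n}\big]\le\E\|p^{w_n}-\hat\mu_n\| .
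\end{equation}
The right-hand side tends to $0$ along $\cN$ by Lemma~\ref{lem:choice}(d).

\emph{Step 2: Definition of the process.} Let $X_0=0$ and define $X$ on round $n$ as follows.
\begin{itemize}
\item On the $i$-th step of the selection window, $dX=(-1)^{\chi_i}dW$. Here $\chi_i$ belongs to $\Theta_{\pi_n}$ and is evaluated at the preceding fair bits of the window.
\item On the steps of the active window at which the run reads $\eta^c$, $dX=dW+c\beta_n\,dt$.
\item On the idle windows, $dX=dW$.
\end{itemize}
Then $X=B+\int b\,dt$, where $B=\int\pm\,dW$ is an $\bF_\mu$-Brownian motion and $b$ is predictable with $|b|\le\epsilon$. The path $X$ is a Borel function of $(\mu,\xi,R,Y_0)$. Since $\P_\mu$ is the product of a fixed law with $\hat\mu$, the law $P_\mu$ of $X$ is Borel in $\mu$. It remains to show that $X$ generates the filtration, which also gives $P_\mu\in\D_\epsilon$.

\emph{Step 3: Decoding.} Call the indicator of a positive increment of $X$ over a step its \emph{sign}. We make three observations about round $n$.
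\begin{enumerate}[label=(\roman*)]
\item From $w_n$ and the increments of $X$ we can undo the sign changes in the selection window, one step after the other. This gives the increments of $W$ there, hence $A_n$, and by \eqref{eq:pattern} also $w_{n-1}$.
\item The signs of $X$ in window $A_n$ form the word $R_{n-1}$.
\item If $R_n$ is known as well, we know the drift and hence all increments of $W$ in round $n$.
\end{enumerate}
Each of these operations is non-anticipative.

Let $\hat A_n$ be the image under $\ell_n$ of the signs of $X$ in the selection window of round $n$. By Lemma~\ref{lem:permute}, $\hat A_n=\pi_nA_n$ with probability at least $1-1/n$. By \eqref{eq:match}, the guess $f_{v_n}(\hat A_n)$ for $w_{n-1}$ is correct with probability tending to $1$ along $\cN$. This guess depends only on $X$ during round $n$.

Apply (i) and (ii) in round $n-1$, using the guess, and then (i)--(iii) in all later rounds. If the guess is correct, we recover $A_j$ for $j\le n-1$, $R_j$ for $j\le n-2$, and the increments of $W$ after time $2^{-n+2}$. For fixed $k$ and $i\in I$ we also recover
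\[
Y_k(i)=Y_{n-1}(\Pi_{k,n-1}^{-1}i)
\]
once $n\in\cN$ is large, because then $\Pi_{k,n-1}^{-1}i\in I_n$ by Lemma~\ref{lem:choice}(c).

Consequently, for $2^{-k}\le t$, the variables $R_k$, $Y_k(i)$ and $W_t-W_{2^{-k}}$ are limits in probability of $\sigma(X_u:u\le t)$-measurable variables. So $X$ generates $\F_t$ for $t>0$. The case $t=0$ follows by right-continuity.
\end{proof}

\section{Graphs as group actions}\label{sec:graphs}

Let $T:=\{0,1\}^\N$ carry the fair coin measure. Consider pairs $(\sigma,h)$, where $\sigma$ is a permutation of $\{0,1\}^k$, acting on the first $k$ digits of the points of $T$, and $h:T^2\to\Z_2$ depends only on the first $k$ digits of its arguments. The maps
\[
(z,z',c)\mapsto(\sigma z,\sigma z',c+h(z,z'))
\]
form a finite group $\Gamma_k$ of bijections of $T^2\times\Z_2$. These groups increase with $k$. Their union $\Gamma_\infty$ is locally finite, hence amenable.

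Let $V$ be a countable set and $G$ a set of ordered pairs of distinct elements of $V$. Then $\Gamma_\infty$ acts on $T^V\times\Z_2^G$ by
\[
z_v\mapsto\sigma z_v,\qquad c_{uv}\mapsto c_{uv}+h(z_u,z_v).
\]
The action preserves the product $\mathsf m_G$ of the fair measures.

\begin{lemma}\label{lem:unique}
The measure $\mathsf m_G$ is the only invariant probability under which the points $z_v$ are a.s.\ distinct. In particular, it is ergodic.
\end{lemma}

\begin{proof}
Passing to marginals, we may assume that $V$ is finite. Fix $(z,c)$ with distinct $z_v$, and let $k$ be so large that their prefixes of length $k$ are distinct. Apply a uniform element of $\Gamma_k$. The new prefixes form a uniform injective tuple, and the new $c$ is uniform and independent of them. Hence the law of the image converges weakly to $\mathsf m_G$ as $k\to\infty$. Integrating against an invariant probability gives uniqueness. Ergodicity follows by applying uniqueness to $\mathsf m_G$ conditioned on an invariant event.
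\end{proof}

\begin{proposition}\label{prop:graphs}
There is a Borel map $G\mapsto\mu_G$ from graphs to $\Inv(\Gamma_\infty)$ such that $\mu_G$ is a factor of $\mu_H$ if and only if $G\le H$, and $\mu_G$ is conjugate to $\mu_H$ if and only if $G$ is isomorphic to $H$.
\end{proposition}

\begin{proof}
Put $c_{uv}:=0$ for $(u,v)\notin G$ and identify $T^\N\times\Z_2^{\N^2}$ with $\{0,1\}^\N$. Let $\mu_G$ be the law of the orbit $(\gamma^{-1}(z,c))_{\gamma\in\Gamma_\infty}\in S$ under $\mathsf m_G$. It is conjugate to $\mathsf m_G$ and depends continuously on $G$.

An injective edge preserving map from $G$ to $H$ induces a factor map from $\mathsf m_H$ to $\mathsf m_G$ by selecting coordinates. An isomorphism of graphs induces a conjugacy.

Conversely, let $(z,c)\mapsto(z',c')$ be a factor map from $\mathsf m_H$ to $\mathsf m_G$, and fix a vertex $v$. The events $\{z'_v=z_w\}$ are invariant, so each has probability $0$ or $1$. Suppose that all of them are null. We can then regard $z'_v$ as the coordinate of an additional vertex. By Lemma~\ref{lem:unique}, $z'_v$ is independent of $(z,c)$. This is impossible, since it is a non-constant function of $(z,c)$. Hence $z'_v=z_{f(v)}$ for some $f(v)$. The map $f$ is injective because the $z'_v$ are distinct.

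Let $(u,v)\in G$ and suppose $(f(u),f(v))\notin H$. Then $c'_{uv}$ transforms like the coordinate of an additional ordered pair $(f(u),f(v))$. By Lemma~\ref{lem:unique} it is a fair bit independent of $(z,c)$, which is again impossible. So $f$ preserves edges. If the factor map is invertible, its inverse yields an edge preserving inverse of $f$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Continuous time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P_\mu$ from Proposition~\ref{prop:generate}. Then $\bF^{P_\mu}\cong\bF_\mu$, so we may work with $\bF_\mu$.

Let $\psi$ be a factor map from $\mu$ to $\nu$. The map $\Phi:(\xi,R,Y_0)\mapsto(\xi,R,\hat\psi(Y_0))$ sends $\P_\mu$ to $\P_\nu$ and $Y_n$ to $\hat\psi(Y_n)$. In particular, it is adapted. For $t>0$, every random variable on $\bF_\nu$ is a function of $\F_t$-measurable variables and the increments of $W$ after $t$. In both bases, its conditional expectation is obtained by integrating out these increments. This gives the identity in Definition~\ref{def:imm} for $t>0$, and letting $t\downarrow0$ gives it for $t=0$. So $\Phi$ is an immersion. If $\psi$ is invertible, $\Phi$ is an isomorphism.

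Conversely, let $\Phi$ be an immersion of $\bF_\nu$ in $\bF_\mu$, and put $(\xi',R',Y'):=(\xi,R,Y)\circ\Phi$. An immersion preserves adaptedness and conditional laws. Hence $(\xi',R')$ is a run in $(\G_s)$ and $Y'$ satisfies the assumptions of Theorem~\ref{thm:recover}. We obtain a factor map $\psi$ from $\mu$ to $\nu$ with $\P[Y'_n=\hat\psi(Y_n)]\to1$.

If $\Phi$ is an isomorphism, the same argument for $\Phi^{-1}$ gives a factor map $\psi'$ from $\nu$ to $\mu$ with $\P[Y_n=\hat\psi'(Y'_n)]\to1$. Since $Y_n\sim\hat\mu$ and $Y'_n\sim\hat\nu$ for every $n$, the maps $\psi$ and $\psi'$ are a.s.\ inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Both relations are analytic by Lemma~\ref{lem:analytic}. Proposition~\ref{prop:graphs} and Theorem~\ref{thm:main} for $\Gamma_\infty$ show that $G\mapsto P_{\mu_G}$ reduces graph isomorphism to $\cong$, and $\le$ to $\preceq$. This gives (a), and together with \ref{R3} it gives (c).

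For (b), identify $([0,1],\mathrm{Leb})$ with the fair coin measure on $\{0,1\}^\N$. Assign to a transformation $\tau$ the law of $(\tau^{-j}z)_{j\in\Z}$. This is a continuous map into $\Inv(\Z)$, and the resulting system is conjugate to $\tau$. Now apply Theorem~\ref{thm:main} for $\Z$. The last assertions follow from \ref{R1} and \ref{R2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
(a) The canonical representatives of \cite{BPSZ} are the adapted distributions themselves, regarded as laws on one standard Borel path space with the augmented natural filtration. So the set is analytic by Lemma~\ref{lem:analytic}. It is complete by Theorem~\ref{thm:complexity} and Lemma~\ref{lem:FP}(a).

(b) Let $A\subseteq[0,1)$ be analytic and not Borel. Define an analytic quasi-order on $[0,1]$ by declaring $x$ to be below $y$ if $x=y$, or if $x\in A$ and $y=1$. Let $x\mapsto P^x\in\D_\epsilon$ reduce it to $\preceq$. By Lemma~\ref{lem:FP}(c),
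\[
A=\{x<1:\bX^{P^x}\in\FP(\bF^{P^1})\}.
\]
Since $x\mapsto\bX^{P^x}$ is Borel, $\FP(\bF^{P^1})$ is not Borel.

(c) Let $G$ be the complete graph and let $H$ be the complete graph with one edge removed. Then $G\le H\le G$, and the two graphs are not isomorphic. Take $P=P_{\mu_G}$ and $Q=P_{\mu_H}$, and apply Lemma~\ref{lem:FP}(b).
\end{proof}

\subsection{Discrete time}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
Let the noise of each step in round $n$ consist of $4n$ fair coins. Read them as the binary digits of a number $x\in[0,1)$ and put $\eta^c:=\mathbf 1\{x<\frac12+c\delta_n\}$. Refine $(\G_s)$ by revealing the coins one at a time. Since $(R_{n-1},Y_{n-1})$ is a function of $(R_n,Y_n)$ and the noise in round $n$, the resulting filtration $(\F_j)_{j\le0}$ is dyadic.

By Lemma~\ref{lem:01}, a tail variable equals $f_k(Y_k)$ for every $k$, with suitable Borel functions $f_k$. Then $f_{k-1}(\theta y)=f_k(y)$ a.e.\ for all $\theta\in\supp\lambda_k$. By Lemma~\ref{lem:choice}(a), all $f_k$ equal one $\Lambda$-invariant function. This function is constant by the Hewitt--Savage law, so the tail is trivial.

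For each $j$, encode the variables known at time $j$ as a point of $[0,1]$ by a fixed Borel injection. The resulting process generates $(\F_j)$, and its law is Borel in $\mu$. The proofs of Theorems~\ref{thm:main} and~\ref{thm:complexity} now apply, with the future coins in place of the future increments of $W$.
\end{proof}

\appendix

\section{Omitted proofs}

We use the following standard fact. Let $\A$ be a countably generated sub-$\sigma$-algebra on a standard Borel space and let $f(P,\omega)$ be bounded and Borel. Then $\E_P[f(P,\cdot)|\A]$ has a version which is jointly Borel in $(P,\omega)$: take the limit superior along finite partitions which generate $\A$. By backward martingale convergence, the same is true for $\A_{t+}=\bigcap_{s>t}\A_s$ when each $\A_s$ is countably generated.

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Put $\A_{1+}:=\A_1$. Let $\A^1_{t+}$ and $\A^2_{t+}$ be the copies of $\A_{t+}$ on the two factors of $\Omega^2$. Consider the set of all $\pi\in\prob(\Omega^2)$ such that
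\begin{equation}\label{eq:coupling}
\E_\pi[f(\omega_2)\,|\,\A^1_{t+}]=\E_\pi[f(\omega_2)\,|\,\A^2_{t+}]
\end{equation}
for all rational $t$ and all indicators $f$ of sets in a countable generating algebra. By the fact above, this set is Borel.

For $t=1$, \eqref{eq:coupling} says that $\omega_2=\Phi(\omega_1)$ for a Borel map $\Phi$. By the monotone class theorem and right-continuity, \eqref{eq:coupling} for all rational $t$ says that $\Phi$ is an immersion. So $\preceq$ is the image of a Borel set under the map which sends $\pi$ to its marginals. For $\cong$, impose \eqref{eq:coupling} also with the factors exchanged. Discrete time is treated in the same way, without right limits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:FP}]
Adapted functions are built from bounded continuous functions of the path by finitely many continuous operations and conditional expectations. By \cite[Section~7]{BPSZ}, their expectations are Borel functions on $\FP$, and countably many of them separate points. These therefore generate the Borel $\sigma$-algebra of $\FP$.

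(a) By the fact above and induction, the expectation of every adapted function at $\bX^P$ is Borel in $P$. Hence $P\mapsto\bX^P$ is Borel. The infinitely iterated prediction process of $\bX^P$ is adapted to $\bF^P$, and its augmented filtration contains that of $X$, see \cite[Section~4.2]{BPSZ}. So it generates the filtration of $\bF^P$. Its law defines the canonical representative, whose basis is therefore isomorphic to $\bF^P$.

(b) Composition with an immersion preserves adaptedness and commutes with conditional expectations. It therefore preserves the expectations of all adapted functions.

(c) One implication follows from (b). For the other, let $X^*$ be a process on $\bF$ with the adapted distribution $\bX^P$. Then $\law(X^*)=P$. On $\bF^P$ we have $\law(X|\F_t)=q_t(X)$ for a Borel kernel $q_t$. The adapted distribution determines the joint law of the process and its prediction at time $t$. Hence $\law(X^*|\F_t)=q_t(X^*)$ on $\bF$. This says that $X^*:\Omega\to C$ is an immersion of $\bF^P$ in $\bF$.
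\end{proof}

\end{document}
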